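\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\RSST}{\operatorname{RSST}}
\newcommand{\sqread}{\operatorname{sqread}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Blasiak's theorem on 3-column Macdonald polynomials]{A short proof of Blasiak's theorem on\\ 3-column Macdonald polynomials}
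\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak proved Haglund's conjecture on 3-column Macdonald polynomials by expanding a noncommutative Schur function, in Lam's algebra of 3-ribbon Schur operators, as a sum of reading words of tableaux. We give a short proof of this expansion from the defining relations of the algebra. The Schur function is written as a product in an exterior algebra, and a rule for two adjacent factors then builds the tableaux one diagonal at a time. The proof covers the flagged form of the theorem and extends it to skew shapes.
\end{abstract}
\maketitle

\section{Introduction}

The LLT polynomials of Lascoux, Leclerc, and Thibon \cite{LLT} are $q$-analogs of products of $k$ skew Schur functions. Kazhdan--Lusztig theory shows that their Schur coefficients are nonnegative \cite{LT,GH}. By a formula of Haglund, Haiman, and Loehr \cite{HHL}, a combinatorial rule for these coefficients gives one for the transformed Macdonald polynomials of shapes with $k$ columns. For $k=2$ there is a rule in terms of domino tableaux \cite{CL,vL}. For $k=3$, Haglund \cite{Haglund} conjectured a rule for the LLT polynomials that come from Macdonald polynomials, and Blasiak \cite{Blasiak} proved it in a form valid for every triple of skew shapes. Here we give a short proof of the identity on which Blasiak's rule rests.

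That identity belongs to the theory of noncommutative Schur functions of Fomin and Greene \cite{FG}, which Lam \cite{Lam} adapted to LLT polynomials by means of his algebra of ribbon Schur operators. The algebra contains analogs $\JJ_\lambda(\mathbf u)$ of the Schur functions, defined by a determinant, and any expansion of $\JJ_\lambda(\mathbf u)$ as a sum of monomials yields a positive rule for the coefficient of $s_\lambda$. Lam found such expansions for hooks and for two further families of shapes. The survey portions of \cite{BF} describe the general theory. Let $\LL$ denote Lam's algebra for $k=3$ (see \S\ref{ss algebra}).

\begin{theorem}[Blasiak {\cite[Theorem 1.1]{Blasiak}}]\label{t main}
For every partition $\lambda$, the following holds in $\LL$:
\[
\JJ_\lambda(\mathbf u)=\sum_{T\in\RSST_\lambda}\sqread(T).
\]
\end{theorem}

The set $\RSST_\lambda$ consists of the integer fillings of $\lambda$ that increase strictly along rows and columns and by at least $3$ at each step along a diagonal. Call an entry $y$ a \emph{tail} if its west neighbor is $y-1$ and its northwest neighbor is $y-3$. The word $\sqread(T)$ runs through the diagonals from southwest to northeast. On each diagonal it lists the tails in decreasing order, and then the other entries in increasing order. For instance, with the tails in bold,
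\[
T=\begin{array}{|c|c|c|}\hline 1&2&5\\ \hline 3&\mathbf 4&7\\ \hline 5&\mathbf 6&8\\ \hline\end{array}
\qquad\text{has}\qquad \sqread(T)=5\ \ 63\ \ 418\ \ 27\ \ 5 .
\]

In the notation of \S\ref{ss LLT}, the resulting rule for LLT polynomials reads as follows. It contains Haglund's conjecture, as explained in \cite[\S4.2]{Blasiak}.

\begin{corollary}[Blasiak]\label{c LLT}
For any triple $\beta$ of skew shapes, the coefficient of $s_\lambda$ in the LLT polynomial $\GG_\beta$ is the sum of $q^{\inv(\sqread(T))}$ over those $T\in\RSST_\lambda$ with $\sqread(T)\in W(\beta)$.
\end{corollary}

The proof in \cite{Blasiak} removes one cell at a time. Its induction hypothesis \cite[Theorem 4.8]{Blasiak} must therefore describe a partly read diagonal, which takes five side conditions. The inductive step relies on a separate study of the reading words of tableaux of ``restricted'' shapes \cite[\S3.4]{Blasiak}.

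We instead write the determinant as a product of elements of square zero, one for each column. All cancellation then takes place between two adjacent factors (Lemma~\ref{l two}), and an induction on the number of factors produces a whole diagonal (Proposition~\ref{p diagonal}). This induction needs to know only which letters annihilate the word produced so far, and it places each new letter at one of the two ends of the word of its diagonal. Thus partly read diagonals never have to be described, and different reading words never have to be compared. The proof of Theorem~\ref{t main} quotes no outside result: even the commutativity of the elementary symmetric functions follows from a commutator formula that we need anyway (Lemma~\ref{l commute}).

Several ideas are taken from \cite{Blasiak}: flagging the determinant, expanding it by its largest letters, and proceeding along diagonals. Lemmas~\ref{l repeat} and~\ref{l last} are forms of Corollaries 2.3 and 3.12 there. Lemma~\ref{l two} does the work of Lemmas 4.5 and 4.6 there and of the vanishing arguments in the proof of Theorem 4.8. Lemma~\ref{l commute}(b) restates a theorem of Lam \cite[Theorem 3]{Lam}. Exterior algebras are a standard tool for determinants with noncommuting entries (see e.g.\ \cite{IU}), and they are used in \cite{CKT} to prove the ordinary Jacobi--Trudi identity.

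Section~\ref{s algebra} defines Lam's algebra and LLT polynomials, and Section~\ref{s words} records the one fact about reading words that we use. In Section~\ref{s expansion} we state a flagged skew version of Theorem~\ref{t main}, deduce the two results above from it, and prove it. Section~\ref{s variants} recovers two refinements given in \cite{Blasiak}.

\section{Ribbon Schur operators and LLT polynomials}\label{s algebra}

\subsection{Shapes}
We write $[n]=\{1,\dots,n\}$, which is empty for $n\le0$. Diagrams are drawn in English notation. The cell in row $i$ and column $j$ has \emph{content} $j-i$, and \emph{diagonal $p$} is the set of cells of content $p$. For a skew shape $\lambda/\mu$, put $l=\lambda_1$ and
\[
a_c=c-\lambda'_c,\qquad b_c=c-\mu'_c\qquad(c\in[l]),
\]
where $\lambda'$ and $\mu'$ are the conjugate partitions. Both sequences increase strictly, $a_c\le b_c$, and column $c$ meets diagonal $p$ exactly when $a_c\le p<b_c$.

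\subsection{Lam's algebra}\label{ss algebra}
Let $\mathbf A$ be a commutative ring and $q$ a unit of $\mathbf A$. (In \cite{Blasiak}, $\mathbf A=\mathbb Q[\hat q,\hat q^{-1}]$ and $q=\hat q^{-2}$.) The $\mathbf A$-algebra $\LL$ has generators $u_i$, $i\in\ZZ$, and relations
\begin{alignat}{2}
u_i^2&=0,\qquad u_iu_{i\pm3}u_i=0\qquad&&\text{for all $i$},\label{e nil}\\
u_iu_j&=u_ju_i&&\text{for $|i-j|>3$},\label{e far}\\
u_ju_i&=q\,u_iu_j&&\text{for $0<j-i<3$}.\label{e near}
\end{alignat}
We identify a word $i_1\cdots i_t$ with the monomial $u_{i_1}\cdots u_{i_t}$, and we write $[f,g]=fg-gf$.

\begin{lemma}\label{l repeat}
If a word $w$ has at most one occurrence of a letter from $\{y-3,y+3\}$, then $u_y\,w\,u_y=0$.
\end{lemma}
\begin{proof}
Up to a unit, $u_y$ commutes with every generator except $u_{y\pm3}$. Move the two copies of $u_y$ toward each other and apply \eqref{e nil}.
\end{proof}

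\subsection{LLT polynomials}\label{ss LLT}
This subsection is needed only for Corollary~\ref{c LLT}. Let $\beta=(\beta^{(0)},\beta^{(1)},\beta^{(2)})$ be a triple of skew shapes, and give each cell of $\beta^{(i)}$ of content $p$ the label $3p+i$. List the cells of $\beta$ in any order in which every cell comes after its west and north neighbors, and record their labels. Let $W(\beta)$ be the set of words that arise in this way. For a word $v$, let $\inv(v)$ be the number of pairs $i<j$ with $0<v_i-v_j<3$. The \emph{LLT polynomial} of $\beta$ is
\[
\GG_\beta=\sum_{v\in W(\beta)}q^{\inv(v)}\,Q_{\Des(v)},
\]
where $\Des(v)=\{i\mid v_i>v_{i+1}\}$ and $Q_D$ is the fundamental quasisymmetric function. This is the polynomial of \cite{HHLRU}, written as in \cite[\S2.6]{Blasiak}. It is a symmetric function \cite{LLT,HHL}.

\section{Reading words of square strict tableaux}\label{s words}

The diagrams in this section are skew shapes and their \emph{truncations}, which consist of the cells of content less than a given $p$. In such a diagram, a cell that has a northwest neighbor also has a west neighbor.

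\begin{definition}
A \emph{restricted square strict tableau} (RSST) is a filling of such a diagram with integers in which every entry exceeds its west and north neighbors, and exceeds its northwest neighbor by at least $3$, whenever these neighbors exist. Tails and the word $\sqread$ are defined as in the introduction.
\end{definition}

For partition shapes these definitions agree with \cite[Definitions 3.2 and 3.4]{Blasiak}, where our tails are the tails of the northwest arrows.

Suppose that $y-3$ and $y$ lie on the same diagonal of an RSST. They are then neighbors on it, and the entry west of $y$ is $y-1$ or $y-2$. In the word of the diagonal, $y$ comes before $y-3$ in the first case and after $y-3$ in the second.

\begin{lemma}\label{l last}
If $y$ lies on the diagonal of largest content of an RSST $T$, then $\sqread(T)\,u_y=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l repeat}, it is enough to see that $y-3$ and $y+3$ cannot both come after $y$ in the word of that diagonal. If they did, the entries west of $y$ and of $y+3$ would be $y-1$ and $y+1$. These lie on a common diagonal and differ by only $2$.
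\end{proof}

\section{Monomial expansion of noncommutative Schur functions}\label{s expansion}

\subsection{Flagged determinants}
For $S\subseteq\ZZ$, let $e_d(S)$ be the sum of the strictly decreasing words of length $d$ with letters in $S$. Thus $e_0(S)=1$, and $e_d(S)=0$ for $d<0$. For a skew shape $\lambda/\mu$ and integers $\mathbf n=(n_1,\dots,n_l)$, define
\[
\JJ^{\mathbf n}_{\lambda/\mu}=\sum_{\pi\in S_l}\sgn(\pi)\,
e_{b_{\pi(1)}-a_1}([n_1])\cdots e_{b_{\pi(l)}-a_l}([n_l]).
\]
For $\mu=\varnothing$ the subscripts are $\lambda'_c+\pi(c)-c$, and this is the flagged function $J^{\mathbf n}_{\lambda'}$ of \cite{Blasiak}. The \emph{noncommutative Schur function} $\JJ_\lambda(\mathbf u)$ is given by the same formula with $\mu=\varnothing$ and with every $[n_c]$ replaced by $\ZZ$. The relations of $\LL$ are homogeneous in each generator, so identities between such infinite sums are read one multiset of letters at a time.

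\subsection{The flagged theorem and its consequences}
The case $\mu=\varnothing$ of the next result is \cite[Theorem 4.1]{Blasiak}.

\begin{theorem}\label{t flag}
If $0\le n_1\le\dots\le n_l$, then in $\LL$,
\[
\JJ^{\mathbf n}_{\lambda/\mu}=\sum_T\sqread(T),
\]
where $T$ runs over the RSST of shape $\lambda/\mu$ whose entries in column $c$ lie in $[n_c]$ for all $c$.
\end{theorem}

To obtain Theorem~\ref{t main} for a given multiset of letters, translate the letters into some $[n]$, which affects neither the relations nor the definitions, and take $n_1=\dots=n_l=n$. The corollary then follows by the usual argument of \cite{FG,Lam}.

\begin{proof}[Proof of Corollary~\ref{c LLT}]
Define a linear form on words by $\chi(v)=q^{\inv(v)}$ for $v\in W(\beta)$ and $\chi(v)=0$ otherwise. In a word of $W(\beta)$, both $i-3$ and $i+3$ occur between any two copies of $i$. Also, $W(\beta)$ is closed under exchanging adjacent letters that do not differ by $3$, and $\inv$ changes as \eqref{e far} and \eqref{e near} require. Hence $\chi$ is well defined on $\LL$.

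The value of $\chi$ on $e_{\alpha_1}(\ZZ)\cdots e_{\alpha_l}(\ZZ)$ is the coefficient of $x^\alpha$ in $\sum_{v\in W(\beta)}q^{\inv(v)}Q_{\Des(v)^c}=\omega\GG_\beta$, where the superscript $c$ denotes the complementary set. This coefficient is the Hall inner product $\langle\GG_\beta,e_\alpha\rangle$. The dual Jacobi--Trudi identity now gives $\langle\GG_\beta,s_\lambda\rangle=\chi(\JJ_\lambda(\mathbf u))$, and Theorem~\ref{t main} evaluates the right side.
\end{proof}

\subsection{The determinant as a product}
Theorem~\ref{t flag} involves only positive letters. From now on we let $u_y$ stand for $0$ when $y\le0$; relations \eqref{e nil}--\eqref{e near} remain true.

Let $\Lambda$ be the exterior algebra over $\mathbf A$ with generators $\theta_{b_1},\dots,\theta_{b_l}$, and put $\theta_p=0$ for all other integers $p$. We work in $\LL\otimes\Lambda$, where the $u_i$ commute with the $\theta_p$. For $p,m\in\ZZ$, set
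\[
\psi_p(m)=\sum_{d\ge0}e_d([m-1])\,\theta_{p+d}.
\]
Expanding the product gives
\begin{equation}\label{e product}
\psi_{a_1}(n_1+1)\cdots\psi_{a_l}(n_l+1)=\JJ^{\mathbf n}_{\lambda/\mu}\;\theta_{b_1}\cdots\theta_{b_l}.
\end{equation}
Separating the words that begin with $m$ gives
\begin{equation}\label{e recursion}
\psi_p(m+1)=\psi_p(m)+u_m\,\psi_{p+1}(m),\qquad\text{with }\ \psi_p(m)=\theta_p\ \text{ for }m\le1.
\end{equation}
All letters of $\psi_p(m)$ are less than $m$, so by \eqref{e far},
\begin{equation}\label{e pass}
u_y\text{ commutes with }\psi_p(m)\text{ whenever }y\ge m+3.
\end{equation}

\begin{lemma}\label{l commute}
For all integers $m$, $p$, and $p'$,
\begin{enumerate}
\item[(a)] $[\psi_p(m),u_y]=\big[e_1([m-1]),u_y\big]\,\psi_{p+1}(m)$ whenever $y\ge m$;
\item[(b)] $\psi_p(m)^2=0$ and $\psi_p(m)\psi_{p'}(m)=-\psi_{p'}(m)\psi_p(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
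Both parts are clear for $m\le1$. We pass from $m$ to $m+1$, writing $u=u_m$, $\psi_p=\psi_p(m)$, and $e=e_1([m-1])$.

(a) Let $y>m$. For $i<m$, the element $[u_i,u_y]$ commutes with $u$: it is zero if $y-i>3$, and otherwise $uu_i=qu_iu$ and $uu_y=q^{-1}u_yu$. Moreover $[u,u_y]\,u=0$ by Lemma~\ref{l repeat}. Therefore $u\,[e,u_y]=[e+u,u_y]\,u$, and
\begin{align*}
[\psi_p+u\psi_{p+1},u_y]&=[e,u_y]\,\psi_{p+1}+[u,u_y]\,\psi_{p+1}+u\,[e,u_y]\,\psi_{p+2}\\
&=[e+u,u_y]\,(\psi_{p+1}+u\psi_{p+2}).
\end{align*}

(b) Lemma~\ref{l repeat} gives $u\psi_{p+1}u=0$, and (a) gives $\psi_pu=u\psi_p+[e,u]\psi_{p+1}$. Hence
\[
\psi_p(m+1)\psi_{p'}(m+1)=\psi_p\psi_{p'}+u\,(\psi_{p+1}\psi_{p'}+\psi_p\psi_{p'+1})+[e,u]\,\psi_{p+1}\psi_{p'+1}.
\]
By induction, the right side vanishes when $p=p'$ and changes sign when $p$ and $p'$ are exchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{t flag}}
Fix $p$, and abbreviate $\psi(m)=\psi_p(m)$ and $\phi(m)=\psi_{p+1}(m)$. We first treat two adjacent factors.

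\begin{lemma}\label{l two}
Suppose that $X\in\LL\otimes\Lambda$ satisfies $Xu_r=0$, and let $n>r$. Then
\begin{align}
X\psi(r)\,\psi(n)&=\sum_{r<d<n}X\psi(r)\,u_d\,\phi(d),\label{e expand}\\
X\psi(r)\,u_{r+1}\,\phi(r+1)&=Xu_{r+1}\,\psi(r-1)\,\phi(r+1).\label{e swap}
\end{align}
\end{lemma}
\begin{proof}
We repeatedly use the following consequence of \eqref{e recursion}: if $Yu_m=0$, then $Y\psi_i(m)=Y\psi_i(m+1)$ for every $i$. In particular, $X\psi(r)\psi(r+1)=X\psi(r+1)^2=0$. This proves \eqref{e expand}, since $\psi(n)-\psi(r+1)=\sum_{r<d<n}u_d\,\phi(d)$.

For \eqref{e swap}, put $Y=Xu_{r+1}$ and $Z=Yu_{r-1}$. Then $Yu_r=Zu_r=0$ by \eqref{e near}, and $Zu_{r-1}=0$. By Lemma~\ref{l commute}, $[\psi(r+1),u_{r+1}]\,\phi(r+1)$ is a multiple of $\phi(r+1)^2=0$. Therefore
\begin{align*}
X\psi(r)\,u_{r+1}\,\phi(r+1)&=X\psi(r+1)\,u_{r+1}\,\phi(r+1)=Y\psi(r+1)\,\phi(r+1)\\
&=Y\psi(r)\,\phi(r+1)=Y\psi(r-1)\,\phi(r+1)+Z\phi(r-1)\,\phi(r+1).
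\end{align*}
The last term equals $Z\phi(r+1)^2=0$.
\end{proof}

Now let $r_1<\dots<r_s$ be integers, $s\ge1$, which should be thought of as the entries of diagonal $p-1$. A sequence $\dd=(d_1,\dots,d_s)$ in $\ZZ\cup\{-\infty\}$ is \emph{admissible} for $(r_1,\dots,r_s)$ if
\[
d_1<r_1<d_2<r_2<\dots<d_s<r_s\qquad\text{and}\qquad d_i\ge d_{i-1}+3\ \text{ for }1<i\le s.
\]
As for tableaux, $d_i$ is a \emph{tail} if $i>1$, $r_{i-1}=d_i-1$, and $d_{i-1}=d_i-3$. Let $w(\dd)$ be the word consisting of the tails in decreasing order, followed by the other finite $d_i$ in increasing order. The value $d_1=-\infty$ will mark a completed column, and we set $\phi(-\infty)=\theta_p$.

\begin{proposition}\label{p diagonal}
Suppose that $r_i\ge r_{i-1}+3$ for $1<i<s$, and that $v$ is a word with $vu_{r_i}=0$ for all $i<s$. Then
\[
v\,\psi(r_1)\cdots\psi(r_s)=\sum_{\dd\ \mathrm{admissible}}v\,w(\dd)\,\phi(d_1)\cdots\phi(d_s).
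\]
\end{proposition}
\begin{proof}
We use induction on $s$. The case $s=1$ follows from $\psi(r_1)=\theta_p+\sum_{d<r_1}u_d\,\phi(d)$, which is \eqref{e recursion} iterated. For $s>1$, put $r=r_{s-1}$ and $P=\psi(r_1)\cdots\psi(r_{s-2})$. By \eqref{e pass}, $P$ commutes with $u_r$ and $u_{r+1}$. So Lemma~\ref{l two} applies to $X=vP$, and the left side equals
\[
\sum_{r<d<r_s}vP\,\psi(r)\,u_d\,\phi(d).
\]
We show that the term indexed by $d$ is the part of the right side with $d_s=d$. Write $\dd'=(d_1,\dots,d_{s-1})$.

\emph{Case $d\ge r+2$.} Here $(\dd',d)$ is admissible exactly when $\dd'$ is admissible for $(r_1,\dots,r_{s-1})$. Since $d$ is not a tail, $w(\dd',d)=w(\dd')\,u_d$. Expand $vP\psi(r)$ by induction, and move $u_d$ to the left past $\phi(d_1)\cdots\phi(d_{s-1})$ using \eqref{e pass}.

\emph{Case $d=r+1$.} Here $(\dd',d)$ is admissible exactly when $\dd'$ is admissible for $(r_1,\dots,r_{s-2},r-1)$. We have $w(\dd',d)=u_d\,w(\dd')$, by definition if $d_{s-1}=d-3$ and by \eqref{e far} if $d_{s-1}<d-3$. By \eqref{e swap}, the term equals $(vu_d)\,P\,\psi(r-1)\,\phi(d)$. Expand $(vu_d)\,P\,\psi(r-1)$ by induction, which is allowed because $u_d$ commutes with $u_{r_1},\dots,u_{r_{s-2}}$.
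\end{proof}

It remains to apply the proposition to each diagonal in turn.

\begin{proof}[Proof of Theorem~\ref{t flag}]
For $p\in\ZZ$, let $\TT_p$ be the set of RSST on the cells of $\lambda/\mu$ of content less than $p$ whose entries in column $c$ lie in $[n_c]$ for all $c$. Define
\[
\Sigma_p=\sum_{T\in\TT_p}\sqread(T)\,F_1\cdots F_l,\qquad
F_c=\begin{cases}
\theta_{b_c}&\text{if }b_c<p,\\
\psi_p(t_c)&\text{if }a_c<p\le b_c,\\
\psi_{a_c}(n_c+1)&\text{if }p\le a_c,
\end{cases}
\]
where $t_c$ is the entry of $T$ in column $c$ on diagonal $p-1$. For small $p$, $\Sigma_p$ is the left side of \eqref{e product}. For large $p$, it is the sum in the theorem times $\theta_{b_1}\cdots\theta_{b_l}$. So it suffices to prove $\Sigma_p=\Sigma_{p+1}$. We show that the term of $\Sigma_p$ indexed by $T$ is the sum of the terms of $\Sigma_{p+1}$ indexed by the extensions of $T$.

Call column $c$ \emph{active} if $a_c\le p\le b_c$. The other columns have the same factors in $\Sigma_p$ and $\Sigma_{p+1}$, and if no column is active there is nothing to prove. Otherwise the active columns are consecutive, and their factors multiply to $\psi(r_1)\cdots\psi(r_s)$. Here $r_1,\dots,r_s$ are the entries of $T$ on diagonal $p-1$, except that $r_s=n_c+1$ if the last active column $c$ has $a_c=p$. Since the flags increase weakly, $r_1<\dots<r_s$. By Lemma~\ref{l last}, Proposition~\ref{p diagonal} applies with $v=\sqread(T)$. The factors to the left of the active ones lie in $\Lambda$, so they commute with all words.

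Consider the terms of the resulting sum, and let $c$ be the first active column. If $b_c>p$, then $\theta_p=0$, so the terms with $d_1=-\infty$ vanish. If $b_c=p$, then the terms with $d_1\ne-\infty$ vanish, because they contain $l$ factors that are linear in the $l-1$ generators of $\Lambda$ other than $\theta_p$. Terms in which a finite $d_i$ is not positive vanish too. In the remaining terms, $d_i$ is a positive integer if the $i$th active column meets diagonal $p$, and is $-\infty$ if it does not.

Write each finite $d_i$ in the cell of the $i$th active column on diagonal $p$. The west neighbor of this cell exists when $i>1$, and it contains $r_{i-1}$. The northwest neighbor exists when $i>1$ and $d_{i-1}$ is finite, and it contains $d_{i-1}$. The south neighbor contains $r_i$ if it exists, and if it does not, $d_i<r_i$ is the flag condition for the column. Thus the remaining admissible $\dd$ correspond bijectively to the extensions $T'\in\TT_{p+1}$ of $T$. Finally, $v\,w(\dd)=\sqread(T')$, and $\phi(d_1),\dots,\phi(d_s)$ are the factors that $\Sigma_{p+1}$ assigns to the active columns of $T'$.
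\end{proof}

\begin{example}
Take $\lambda=(2,2)$, $\mu=\varnothing$, and $\mathbf n=(4,4)$, so that $(a_1,a_2)=(-1,0)$ and $(b_1,b_2)=(1,2)$. The diagonals $-1$, $0$, and $1$ give in turn
\begin{align*}
\psi_{-1}(5)\,\psi_0(5)&=\sum_{r=1}^4u_r\,\psi_0(r)\,\psi_0(5)\\
&=(u_2\,u_1u_4+u_3\,u_4u_1)\,\psi_1(1)\,\psi_1(4)\\
&=(u_2u_1u_4+u_3u_4u_1)(u_2+u_3)\,\theta_1\theta_2 .
\end{align*}
In the second step, the only admissible pair of positive integers is $(1,4)$. It occurs for $r=2$ and $r=3$, and $4$ is a tail when $r=3$. Two of the four final words vanish by Lemma~\ref{l repeat}, leaving $\JJ^{(4,4)}_{(2,2)}=u_2u_1u_4u_3+u_3u_4u_1u_2$.
\end{example}

\section{Variants of the main theorem}\label{s variants}

\subsection{Other reading words}
Blasiak shows that $\sqread(T)$ may be replaced by any \emph{square respecting} reading word of $T$. Such a word lists the cells of $T$ subject to two rules. A cell precedes every other cell weakly north and weakly east of it; and of two neighbors $y-3$ and $y$ on a diagonal, $y$ comes first exactly when it is a tail. The word $\sqread(T)$ obeys both rules.

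This refinement is quickly recovered. If the rules do not order two cells, then one is strictly north and strictly west of the other, and their entries differ by more than $3$. Any two linear extensions of a finite poset are connected by exchanges of adjacent incomparable elements. By \eqref{e far}, all square respecting reading words of $T$ are therefore equal in $\LL$.

\subsection{Weaker relations}
It is observed in \cite[\S5.1]{Blasiak} that the theorem also holds in the algebra $\LL'$ defined by the following relations: every word that vanishes in $\LL$ is zero, \eqref{e far} holds, and $u_b$ commutes with $[u_a,u_c]$ whenever $a<b<c\le a+3$.

Our proof works in $\LL'$ as well, since it uses \eqref{e near} in only three places. In Lemma~\ref{l repeat} the conclusion is that a word vanishes, and this carries over by definition. In Lemma~\ref{l commute}(a) we need exactly the last relation of $\LL'$. In Lemma~\ref{l two} we need $Yu_r=Zu_r=0$. For the only $X$ to which that lemma is applied, namely $X=vP$, both $Yu_r$ and $Zu_r$ are linear combinations of words that vanish in $\LL$, and hence in $\LL'$.

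The further strengthening conjectured in \cite[\S5.2]{Blasiak} gives up \eqref{e far}, which we use throughout, and our argument does not settle it.

\end{document}
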